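# Analysis of School Admission Lotteries with Many Schools and Noncompliance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotteries inside centralized admission systems are a leading source of evidence on school effects. Since students compete for the same seats, their offers are dependent. Existing distribution theory handles this by holding the number of schools fixed, although large districts have hundreds of them. In this paper, we develop inference for a single market with $n$ students and a growing number $m$ of schools. Like Kim (2020), we channel interference through an equilibrium propensity score that does not depend on the student's own shock, and we use that score as a control function. The resulting instrumental variables estimator is $\sqrt n$-consistent for a weighted complier effect for any $m$. If $m=o(n)$, it is asymptotically normal and ordinary robust standard errors are valid. Under random serial dictatorship, these results hold for arbitrary capacities and arbitrary lists of bounded length. Under deferred acceptance, they hold for arbitrary priorities when rejection chains are short, a condition that can be checked from the submitted applications. Examples show that neither this condition nor $m=o(n)$ can be dropped.

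**Keywords**: causal inference, interference, deferred acceptance, propensity score, control function

## 1 Introduction

Centralized school assignment generates some of the largest randomized experiments in economics. Many districts run the deferred acceptance algorithm of Gale and Shapley (1962) and break ties with one lottery number per student. Abdulkadiroğlu et al. (2017) showed that the resulting offers are valid instruments for enrollment once the propensity score is controlled for. The offers are not independent, however. A student who wins a seat pushes another student to her next choice, who may push out a third.

Existing theory handles this interference by fixing the number of schools $m$ while the number of students $n$ grows. All dependence then passes through finitely many admission cutoffs. This is a questionable approximation for large districts. The New York City high school match has roughly 80,000 applicants and 700 programs, so $m$ exceeds $\sqrt n$. We show below that estimated cutoffs can already cause first-order bias at that scale. To our knowledge, it has remained open how to construct confidence intervals for heterogeneous effects in one interconnected market with a growing number of schools.

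Our solution has a parallel in Kim (2020), who studies treatment take-up in a network game. There, an agent is treated when her private shock falls below an equilibrium threshold that does not depend on that shock. The equilibrium probability enters the outcome regression through a control function, and feedback is bounded by a geometric series with ratio $\lambda<1$.

School assignment has a similar form. The private shock is the lottery number. The *equilibrium score* of a student is the fraction of lottery numbers that would have earned her an offer, when everyone else's number is held fixed and the market is cleared again. One new difficulty arises. Kim's equilibrium probabilities depend only on public information, so choices are exactly independent. Our scores depend on the other students' shocks, so approximate independence has to be proved.

We prove that sums centered by the equilibrium score are close to sums of independent variables, provided that thresholds are stable and few pairs of students influence *each other*. One-way influence is pervasive but does little harm. Under random serial dictatorship with lists of length at most $L$, the mean squared approximation error divided by $n$ is $O(L^{3/2}\sqrt{m/n})$. This bound is uniform over all preferences and capacities. With priorities, we bound the error by the tail of the length of rejection chains. No continuum limit, smoothness of demand or distinctness of cutoffs is required.

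We then propose a two-step estimator and show that it is asymptotically normal whenever $m=o(n)$, with valid robust standard errors. For these standard errors the range is sharp. Outside it, we obtain $\sqrt n$-consistency but no limit distribution.

**Related Literature**

Abdulkadiroğlu et al. (2017) derive the propensity score in the continuum model of Azevedo and Leshno (2016) and prove that its sample version converges. Agarwal and Somaini (2018), Chen (2021) and Munro (2025) develop asymptotic theory for estimators in assignment markets. All of these keep the number of schools fixed. Schwartz and Song (2021) allow it to grow and prove concentration inequalities under closely aligned priorities. Borusyak and Hull (2023) recenter instruments at their expectation over the design, and their randomization intervals assume constant effects. De Chaisemartin and Behaghel (2020) correct a bias caused by marginal applicants, in a model with many independent waiting lists.

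Several of our tools have precedents. For one school, our threshold is the leave-one-out threshold used in priority sampling (Duffield et al., 2007). The covariance identity behind Theorem 3 goes back to the analysis of leave-one-out estimators (Rogers and Wagner, 1978). Central limit theorems in that literature, such as Bayle et al. (2020), require the total squared influence to be $o(n)$, whereas here it is typically of order $n$. The shifting argument in Appendix A adapts one of Yoshida et al. (2012) for greedy algorithms. Bounding rejection chains by deferred decisions follows Immorlica and Mahdian (2005) and Kojima and Pathak (2009).

**Outline**

Section 2 sets up the model and bounds the dependence among assignments. Section 3 explains why two conventional scores fail and why the equilibrium score works. Section 4 treats estimation and inference, and Section 5 concludes.

## 2 Model of Assignments and Outcomes

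There are $n$ students and $m$ schools, and school $h$ has $q_h\ge1$ seats. Every feature of the market may change with $n$.

### 2.1 Assignment Model with Interference

**Students.** Student $i$ has attributes $X_i$. They consist of a strictly ordered list $h_{i1},\dots,h_{iL_i}$ of $L_i\le L$ schools, a priority class at each of them, covariates and potential outcomes. She also has a lottery number $U_i$, and we write $\theta_i=(X_i,U_i)$. Each school ranks students by priority class and breaks ties in favor of the lower lottery number.

**Assumption 1 (lottery).** *$X_1,\dots,X_n,U_1,\dots,U_n$ are mutually independent, and each $U_i$ is uniform on $[0,1]$.*

This assumption is maintained throughout. The $X_i$ need not be identically distributed. In particular they may be constants, in which case the lottery is the only source of randomness.

**Mechanism.** An unassigned student applies to the best listed school that has not rejected her. A school that exceeds its capacity rejects its lowest-ranked applicant. When no further application is possible, student $i$ holds an assignment $\mu(i)$, which is a school or $\emptyset$. We use three classical facts.

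- **(P1)** The result does not depend on the order of applications. It is stable: if a student prefers $h$ to her assignment, then $h$ is filled with students whom it ranks above her (Gale and Shapley, 1962; McVitie and Wilson, 1971).
- **(P2)** Adding a student makes every other student weakly worse off (Crawford, 1991).
- **(P3)** A student who moves weakly up in every school's ranking is weakly better off (Balinski and Sönmez, 1999).

**Equilibrium score.** By (P3), there are thresholds $0=t_{i0}\le t_{i1}\le\dots\le t_{iL_i}\le1$, depending only on $(X_i,\theta_{-i})$, such that almost surely
$$\mu(i)=h_{i\ell}\iff t_{i,\ell-1}<U_i<t_{i\ell}.$$
Fix a set $\mathcal T$ of treatment schools, such as charter schools, and let $Z_i=\mathbf 1\{\mu(i)\in\mathcal T\}$ be the offer. Let $\mathbf E_i$ denote integration over $U_i$ with everything else held fixed. The equilibrium score is
$$p_i=\mathbf E_i[Z_i]=\sum_{\ell:\,h_{i\ell}\in\mathcal T}(t_{i\ell}-t_{i,\ell-1}).\tag{1}$$

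### 2.2 Potential Outcomes Model with Noncompliance

If assigned to $h$, student $i$ takes treatment $D_i(h)$ and has outcome $Y_i(h)$. We observe $D_i=D_i(\mu(i))$ and $Y_i=Y_i(\mu(i))$, and $D_i$ may differ from $Z_i$. The researcher chooses observable controls $W_i=w(X_i,p_i)$ and weights $\omega_i=\omega(X_i,p_i)\ge0$. The leading case is $\omega_i=1$. The instrument is
$$V_i=\omega_i(Z_i-p_i).$$

**Assumption 2 (boundedness).** *$W_i$ has fixed dimension. Uniformly in $i$ and $n$, the quantities $Y_i(h)$, $D_i(h)$, $w$ and $\omega$ are bounded, and $w$ and $\omega$ are Lipschitz in the score.*

### 2.3 Parameters of Interest

Our target is
$$\beta_n=\frac{\sum_i\mathbf E_i[V_iY_i]}{\sum_i\mathbf E_i[V_iD_i]}.$$
To interpret it, impose the restrictions of Imbens and Angrist (1994). Let $D_i(h)$ equal $D_i^1$ for $h\in\mathcal T$ and $D_i^0$ otherwise, where $D_i^1\ge D_i^0$ are binary. Let the outcome be $Y_i^d$ when the treatment is $d$. Since $\mathbf E_i[V_i]=0$ and $\mathbf E_i[V_iZ_i]=\omega_ip_i(1-p_i)$,
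$$\beta_n=\frac{\sum_{i:D_i^1>D_i^0}\omega_ip_i(1-p_i)(Y_i^1-Y_i^0)}{\sum_{i:D_i^1>D_i^0}\omega_ip_i(1-p_i)}.$$
Thus $\beta_n$ is a convex combination of complier effects in the finite market. Our theorems do not need these restrictions.

The weights depend on the realized market, but they are observed and can be undone. For a prespecified group $\mathcal G$, take $\omega_i=\mathbf 1\{i\in\mathcal G\}/\max\{p_i(1-p_i),\eta\}$ with $\eta>0$ fixed. Then $\beta_n$ is the unweighted average effect on compliers in $\mathcal G$ whenever all members of $\mathcal G$ satisfy the observable overlap condition $p_i(1-p_i)\ge\eta$.

### 2.4 Source of Dependence

For $i\ne j$, let $I_{ij}=1$ if deleting $j$ changes the assignment of $i$, and $I_{ij}=0$ otherwise. Define
$$\epsilon_{ij}=\mathbf E_i[I_{ij}],\qquad N_j=\sum_{i\ne j}I_{ij},\qquad \bar N=\frac1n\sum_j\mathbf E[N_j],\qquad \tau_K=\frac1n\sum_j\mathbf E\big[N_j\mathbf 1\{N_j>K\}\big].$$
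So $N_j$ counts the students displaced by $j$. Deleting $j$ moves $p_i$ and each $t_{i\ell}$ by at most $\epsilon_{ij}$.

Let $\rho_i$ be the probability that $\mu(i)$ changes when all of $\theta_{-i}$ is replaced by an independent copy. We measure dependence by
$$\kappa_n=\frac1n\sum_i\rho_i+\frac1n\sum_{i\ne j}\mathbf E\big[(I_{ij}+\epsilon_{ij})(I_{ji}+\epsilon_{ji})\big].\tag{2}$$
The first term measures the instability of the thresholds, and the second measures mutual influence. When all students share one priority class, the mechanism is random serial dictatorship, and both terms can be bounded without further assumptions.

**Theorem 1 (no priorities).** *Under random serial dictatorship, for any lists and capacities,*
$$\bar N\le L,\qquad \sum_{i\ne j}\mathbf E[\epsilon_{ij}^2]\le2Lm,\qquad \kappa_n\le7L^{3/2}\sqrt{m/n}.$$

See Appendix A for the proof. With priorities, a rejection chain can return to a school many times and overturn the whole assignment. The following counterpart of Kim's contraction condition is one way to exclude this.

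**Assumption 3 (moderate displacement).** *There is a fixed $\lambda<1$ such that, for every $i$ and $\ell\ge1$, the probability of $L_i>\ell$ is at most $\lambda$, conditional on $L_i\ge\ell$, on the first $\ell$ listed schools and on $i$'s priority classes at those schools.*

**Theorem 2 (arbitrary priorities).** *There is an absolute constant $C$ such that, in every market and for every integer $K\ge1$,*
$$\kappa_n\le\frac{8K^2m}{n}+12\tau_K+CL\Big(\sqrt{K\bar Nm/n}+\sqrt{\tau_K}\Big).$$
*Under Assumption 3, $\bar N\le(1-\lambda)^{-1}$ and $\tau_K\le\lambda^K\big(K+(1-\lambda)^{-1}\big)$.*

See Appendix B for the proof. We say that *chains are short* if $\lim_{K\to\infty}\limsup_n\tau_K=0$. Since $\bar N\le K+\tau_K$, short chains imply $\bar N=O(1)$. Assumption 3 is sufficient for short chains when lists are random. When lists and priorities are treated as fixed, $\tau_K$ is a known feature of the design and can be computed by redrawing the lottery.

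## 3 Identification

### 3.1 The Problem of Conventional Scores

One can compute a score from the realized cutoffs, or one can use the exact ex ante probability of an offer. We show that centering the offer at either score can invalidate the normal approximation, even without priorities.

In all our examples, $D_i=Z_i$, the only control is a constant, and the outcomes are fixed numbers with $\sum_iY_i=0$. There is thus no treatment effect. Write $V_i$ for the offer minus the score under consideration. In each example, the averages of $V_i$ and $V_iY_i$ vanish in the limit, while those of $V_iZ_i$ and $V_i^2Y_i^2$ stay away from zero. The robust IV $t$-statistic is therefore
$$T_n=(1+o_p(1))\frac{\sum_iV_iY_i}{(\sum_iV_i^2Y_i^2)^{1/2}}.$$

**Realized cutoffs.** Let every student list one school, and let every school be in $\mathcal T$. There are $2k$ schools with $q$ seats and $2q$ applicants, whose outcome is $1$. There are $k$ schools with $2q$ seats and $4q$ applicants, whose outcome is $-1$.

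At a school with $s$ seats, the realized cutoff is the order statistic $U_{(s)}$. The school contributes $s-2sU_{(s)}$ to $\sum_iV_i$, which has mean $s/(2s+1)$ and variance at most $s/2$. As $q\to\infty$,
$$T_n=(1+o_p(1))\frac{m}{3\sqrt n}+O_p(1).$$
The true null is rejected with probability tending to one when $\sqrt n\ll m\ll n$.

**Ex ante probabilities.** Take two schools with $q$ seats each and $\mathcal T=\{h_1\}$. There are $2q$ students with list $(h_1,h_2)$ and outcome $1$, and $2q$ with list $(h_2,h_1)$ and outcome $-1$.

Let $q+G$ be the number of students of the second kind among the $2q$ lowest lottery numbers. Exactly $G^+=\max(G,0)$ of them are assigned to $h_1$, so
$$\sum_i(Z_i-\mathbf E[Z_i])Y_i=-2(G^+-\mathbf E[G^+]).$$
Now $2G/\sqrt q$ converges to a standard normal variable $\zeta$, and $\sum_iV_i^2Y_i^2=(1+o_p(1))q/2$. Hence $T_n$ converges to $-\sqrt2(\zeta^+-\mathbf E[\zeta^+])$, which has an atom of mass one half.

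### 3.2 Control Function Approach

The first score fails because it depends on the student's own lottery number. The second fails because it leaves the common movement of the cutoffs in the instrument. The equilibrium score avoids both defects. In every finite market it gives the exact restrictions
$$\mathbf E_i[V_iW_i]=0,\qquad \sum_i\mathbf E_i[V_i(Y_i-\beta_nD_i)]=0.\tag{3}$$

It also restores approximate independence. Call $\varphi_i=f_i(X_i,\mu(i),p_i)$ *regular with bound $B$* if $|f_i|\le B$ and $f_i$ is $B$-Lipschitz in its last argument.

**Theorem 3 (approximate independence).** *Let $\varphi_1,\dots,\varphi_n$ be regular with bound $B$. Put $\xi_i=\varphi_i-\mathbf E_i[\varphi_i]$ and $\xi_i^\circ=\mathbf E[\xi_i|\theta_i]$. The $\xi_i^\circ$ are independent with mean zero, and*

*(i) $\mathbf E\big[(\sum_i\xi_i)^2\big]\le B^2n(1+64\bar N)$;*

*(ii) both $\mathbf E\big[(\sum_i(\xi_i-\xi_i^\circ))^2\big]$ and $\sum_i\mathbf E\big[(\xi_i-\xi_i^\circ)^2\big]$ are at most $32B^2n\kappa_n$;*

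*(iii) $\mathbf E\big|n^{-1}\sum_i(\varphi_i-\mathbf E[\varphi_i])\big|\le3B\kappa_n+B/\sqrt n$.*

See Appendix C.1 for the proof.

## 4 Estimation

### 4.1 First-Stage Estimation

The first stage computes (1) exactly. As $U_i$ varies, $\mu(i)$ can change only when $U_i$ passes another lottery number. By (P3), bisection finds all thresholds of student $i$ in $O(L\log n)$ runs of the mechanism. Under random serial dictatorship, one run without $i$ suffices.

### 4.2 Second-Stage Estimation

The second stage is the IV regression of $Y_i$ on $(D_i,W_i)$ with instruments $(V_i,W_i)$. That is, $(\hat\beta,\hat\gamma)$ solves
$$\sum_iV_i\hat e_i=0,\qquad \sum_iW_i\hat e_i=0,\qquad \hat e_i=Y_i-\hat\beta D_i-W_i'\hat\gamma.\tag{4}$$
If $\omega_i=1$ and $W_i$ contains $p_i$, this is ordinary two-stage least squares with instrument $Z_i$ and the equilibrium score as a control function.

### 4.3 Inference

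We first establish consistency, with no restriction on the number of schools.

**Theorem 4 (consistency of $\hat\beta$).** *Let Assumption 2 hold and let $\bar N=O(1)$. Suppose that, with probability tending to one, $|n^{-1}\sum_iV_iD_i|$ and the smallest eigenvalue of $n^{-1}\sum_iW_iW_i'$ exceed a positive constant. Then $\hat\beta-\beta_n=O_p(n^{-1/2})$.*

See Appendix C.2 for the proof. The condition $\bar N=O(1)$ holds under random serial dictatorship with bounded lists, and whenever chains are short.

For the limit distribution, let $e_i=Y_i-\bar\beta D_i-W_i'\bar\gamma$, where the constants $(\bar\beta,\bar\gamma)$ solve $\sum_i\mathbf E[V_ie_i]=0$ and $\sum_i\mathbf E[W_ie_i]=0$. Define
$$\Upsilon_n=\frac1n\sum_i\mathbf E[V_iD_i],\qquad \Psi_n=\frac1n\sum_i\mathbf E\big[(V_ie_i-\mathbf E_i[V_ie_i])^2\big],\qquad \Delta_n=\frac1n\sum_i\mathbf E\big[(\mathbf E_i[V_ie_i])^2\big].$$
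Let $\tilde V_i$ be the least squares residual of $V_i$ on $W_i$. The usual robust variance estimator is
$$\widehat{se}^{\,2}=\frac{\sum_i\tilde V_i^2\hat e_i^2}{(\sum_i\tilde V_iD_i)^2}.$$

**Theorem 5 (asymptotic normality of $\hat\beta$).** *Let Assumption 2 hold. Suppose that $|\Upsilon_n|$, $\Psi_n$ and the smallest eigenvalue of $n^{-1}\sum_i\mathbf E[W_iW_i']$ are bounded away from zero. Suppose also that either*

*(i) the mechanism is random serial dictatorship and $L^3m=o(n)$; or*

*(ii) $L$ is bounded, $m=o(n)$ and chains are short, as they are under Assumption 3.*

*Then*
$$\Psi_n^{-1/2}\Upsilon_n\sqrt n(\hat\beta-\beta_n)\xrightarrow{d}N(0,1),\qquad n\,\widehat{se}^{\,2}=\frac{\Psi_n+\Delta_n}{\Upsilon_n^2}+o_p(1).$$

See Appendix C.3 for the proof.

**Variance Estimation.** Since $\Delta_n\ge0$, the interval $\hat\beta\pm z_{1-\alpha/2}\,\widehat{se}$ covers $\beta_n$ with asymptotic probability at least $1-\alpha$. No clustering and no correction for the first stage are needed. Under constant effects, $Y_i(h)=y_i+\beta D_i(h)$, we have $\beta_n=\bar\beta=\beta$ and $\Delta_n=0$, so coverage is asymptotically exact.

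### 4.4 Sharpness of the Conditions

We return to the setting of Section 3.1, now using the equilibrium score. The conclusion of Theorem 5 would give $T_n\to_dN(0,1)$.

**Proportionally many schools.** Let each of $m$ treatment schools have one seat and two applicants, who list nothing else and have outcomes $1$ and $-1$. In one pair, $V_1=\mathbf 1\{U_1<U_2\}-U_2$, and $V_2$ is symmetric. Thus $\mathbf E[V_1^2]=\mathbf E[V_2^2]=1/6$. The sum $V_1+V_2=1-U_1-U_2$ has variance $1/6$, so $V_1-V_2$ has variance $1/2$. It follows that $T_n\to_dN(0,3/2)$.

Adding students with empty lists and zero outcomes gives the same limit for an arbitrarily small fixed ratio $m/n$. Hence $m=o(n)$ cannot be weakened.

**Long chains.** Let school $h_0$ have $2q$ seats and no priorities, let $h_1$ and $h_2$ have $q$ seats each, and let $\mathcal T=\{h_0,h_1\}$. There are three groups.

| group | size | list | has priority at | outcome |
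|---|---|---|---|---|
| 0 | $2q$ | $h_0$ | none | $-1$ |
| 1 | $2q$ | $h_0,h_1,h_2$ | $h_2$ | $1$ |
| 2 | $q$ | $h_2,h_1$ | $h_1$ | $0$ |

Let $R$ be the number of group 1 students rejected by $h_0$. If $R\le q$, they attend $h_1$ and group 2 attends $h_2$. If $R>q$, someone in group 1 or 2 is unassigned. She must be in group 1, so $h_2$ is filled by group 1 and $h_1$ by group 2.

With probability tending to one, $|R-q|\ge2$, so that no single lottery number can change the regime. Then $V_i=0$ for group 2, and also for group 1 when $R\le q$.

The standardized sums of $\mathbf 1\{\mu(i)=h_0\}-t_{i1}$ over groups 0 and 1 converge to independent standard normal variables $\zeta_0,\zeta_1$. Indeed, up to negligible errors they are the groups' empirical processes, evaluated at a cutoff tending to $1/2$. In the limit, $R>q$ corresponds to $\zeta_1<\zeta_0$. Therefore
$$T_n\xrightarrow{d}-\zeta_0\mathbf 1\{\zeta_1>\zeta_0\}+\frac{\zeta_1-\zeta_0}{\sqrt2}\mathbf 1\{\zeta_1<\zeta_0\}.$$
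This limit has mean $(2^{-1/2}-1)/\sqrt{2\pi}\ne0$. With priorities, some condition is therefore needed even when $m=3$.

## 5 Concluding Remarks

Centering each offer at its equilibrium score lets the researcher analyze a centralized lottery as if students had been randomized independently. The approximation holds as long as the number of students per school grows, however slowly, provided that lists are bounded and either there are no priorities or chains are short.

Two questions remain. When $m$ is proportional to $n$, the estimator is still $\sqrt n$-consistent, but we have not found its limit distribution. We have also used a single lottery number per student. School-specific lotteries would require a multivariate version of the thresholds in (1).

## Appendix

## A Proof of Theorem 1

In the first three steps we condition on $X_1,\dots,X_n$. Read $U_i$ as an arrival time, at which $i$ takes her best listed school that has a seat left. The *history* $H$ of a run records, for each school, the times at which its seats are taken. It does not record who takes them. Superscripts such as $H^{-j}$ indicate deleted students.

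Given a history, let $c_h$ be the time at which the $q_h$-th seat of $h$ is taken, and let $c_h^-$ be the time at which the $(q_h-1)$-th is taken. A time is $\infty$ if the event never occurs, and $c_h^-=0$ if $q_h=1$. For $h$ on $i$'s list, define
$$s_{ih}=\max\{c_g:\ i\text{ prefers }g\text{ to }h\},\qquad\max\emptyset=0.$$
Let $J_{ih}=[s_{ih},c_h)$ if $h$ is on $i$'s list and $s_{ih}<c_h<\infty$. Otherwise let $J_{ih}$ be empty. For a school that fills, $J_{ih}$ is the period during which it is $i$'s best open school. We write $|\cdot|$ for Lebesgue measure.

**Displacement chains.** Start from the run without $j$ and insert $j$. Nobody is displaced unless $U_j\in J_{jh_1}$ for some $h_1$. In that case the two runs differ by one seat at $h_1$.

The first student to choose differently is the student $i_1$ who took the last seat of $h_1$. She now takes her best school $h_2$ with $c_{h_2}>c_{h_1}$, if she has one. The runs then differ by one seat at $h_2$. If $h_2$ filled in the original run, its last taker $i_2$ is displaced, and so on. The displaced students are exactly $i_1,i_2,\dots$, and in $H^{-j}$ the consecutive schools of the chain are characterized by
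$$s_{i_rh_{r+1}}=c_{h_r}<c_{h_{r+1}}.\tag{5}$$
Let $I_{ijh}$ indicate that $I_{ij}=1$ and that $i$ is assigned to $h$ in the run without $j$.

**A shifting inequality.** We claim that for every $i$, every $h$ and every function $\psi\ge0$ of the history,
$$\sum_{j\ne i}\mathbf E\big[I_{ijh}\,\psi(H^{-j})\big]\le\mathbf E\big[\psi(H^{-i})\big].\tag{6}$$

Fix $k\ge1$, distinct students $i_0,\dots,i_k$ with $i_k=i$, and schools $h_1,\dots,h_k$ with $h_k=h$. Let $F$ be the set of lottery vectors $(U_l)_{l\ne i_0}$ whose run has three properties:

- $J_{i_0h_1}$ is nonempty;
- $i_r$ takes the last seat of $h_r$ for $1\le r\le k$;
- (5) holds for $1\le r<k$.

Integrating out the lottery number of $j=i_0$ shows that the left side of (6) is the sum, over $k$ and all such sequences, of
$$\int_F|J_{i_0h_1}|\,\psi(H).\tag{7}$$

Now give $i_{r-1}$ the lottery number of $i_r$ for $r=1,\dots,k$, and delete $i_k$. This relabels coordinates, so it preserves Lebesgue measure.

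On $F$ it also preserves the history, by induction over arrival times. A student outside the sequence faces the same open schools and makes the same choice. Student $i_{r-1}$ arrives at time $c_{h_r}$. Since $s_{i_{r-1}h_r}<c_{h_r}$, she takes the last seat of $h_r$.

Hence (7) is at most the integral of the same integrand over the set $F'$ of vectors $(U_l)_{l\ne i}$ for which $i_{r-1}$ takes the last seat of $h_r$ for every $r$, and (5) holds.

Fix $(U_l)_{l\ne i}$ and trace its run backwards. Put $g_1=h$. If $g_r$ fills, let $l_r$ be its last taker, and let $g_{r+1}$ be the school that fills at time $s_{l_rg_r}$, if there is one. Finite filling times are almost surely distinct, so this sequence is unique. For each $k$, the vector belongs to $F'$ for at most one choice of students and schools, and that choice has $(i_0,h_1)=(l_k,g_k)$.

The intervals $J_{l_kg_k}$, $k\ge1$, are disjoint, because each ends where the previous one begins. Their lengths sum to at most one. Summing (7) proves (6).

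**First and second moments.** Take $\psi=1$ in (6) and sum over the schools on $i$'s list. This gives $\sum_j\mathbf E[I_{ij}]\le L$, and hence $\bar N\le L$.

Next fix $U_{-i}$, and let $A_{ijh}$ be the set of values of $U_i$ for which $I_{ijh}=1$. Then $\epsilon_{ij}=\sum_h|A_{ijh}|$, so $\epsilon_{ij}^2\le L\sum_h|A_{ijh}|^2$. Define
$$\psi_{ih}(H)=\big(c_h-\max\{c_h^-,s_{ih}\}\big)^+\quad\text{if }c_h<\infty,$$
and $\psi_{ih}(H)=0$ otherwise.

Let $s$ be the value of $\max\{c_h^-,s_{ih}\}$ in the run without both $i$ and $j$. If $U_i=u\in A_{ijh}$, then $i$ takes the last seat of $h$ in the run without $j$. Before time $u$, these two runs coincide. Therefore $s\le u$ and $\psi_{ih}(H^{-j})=u-s$.

Every measurable $A\subset[s,\infty)$ satisfies $|A|^2\le2\int_A(u-s)\,du$. Combining this with (6),
$$\sum_{j\ne i}\mathbf E\big[|A_{ijh}|^2\big]\le2\sum_{j\ne i}\mathbf E\big[I_{ijh}\psi_{ih}(H^{-j})\big]\le2\,\mathbf E\big[\psi_{ih}(H^{-i})\big].$$

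If $U_i$ lies between $\max\{c_h^-,s_{ih}\}$ and $c_h$, both computed in $H^{-i}$, then $i$ takes the last seat of $h$ in the full market. So $\mathbf E[\psi_{ih}(H^{-i})]$ is at most the probability of that event. Each school has at most one last taker. Summing over $i$ and $h$ gives
$$\Gamma:=\sum_{i\ne j}\mathbf E[\epsilon_{ij}^2]\le2Lm.$$

**The bound on $\kappa_n$.** The preceding bounds are uniform in the attributes, so they hold unconditionally. A student affects only later arrivals, which gives $I_{ij}I_{ji}=0$. Also $\Gamma\le n\bar N$. By the Cauchy–Schwarz inequality, the second sum in (2) is at most
$$2\sqrt{n\bar N\Gamma}+\Gamma\le3\sqrt{n\bar N\Gamma}\le3L\sqrt{2nm}.$$

Let $t_{i\ell}'$ be the thresholds after $\theta_{-i}$ is redrawn. The assignment of $i$ changes only if $U_i$ lies between $t_{i\ell}$ and $t'_{i\ell}$ for some $\ell$. Thus
$$\rho_i\le\mathbf E\Big[\sum_{\ell\le L_i}|t_{i\ell}-t_{i\ell}'|\Big].\tag{8}$$
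Apply Lemma 1(i) conditionally on $X_i$, taking $f_j$ to be the threshold in the market without $j$. This gives $\rho_i\le L\big(2\sum_j\mathbf E[\epsilon_{ij}^2]\big)^{1/2}$. Hence
$$\sum_i\rho_i\le L\sqrt{2n\Gamma}\le2L^{3/2}\sqrt{nm}.$$
Since $3\sqrt2+2<7$, the theorem follows. ∎

## B Proof of Theorem 2

We use the notions of claimant, rank and $K$-marginal student, defined before Lemma 2.

**Mutual influence.** Let $U_i^0=U_i$, and let the $U_i^1$ be independent copies. For a given pair $(i,j)$, let $\mathcal M^{ab}$ be the market in which $i$ has lottery number $U_i^a$ and $j$ has $U_j^b$. Then
$$\mathbf E\big[(I_{ij}+\epsilon_{ij})(I_{ji}+\epsilon_{ji})\big]=\sum_{a,b\in\{0,1\}}\Pr\big(I_{ij}=1\text{ in }\mathcal M^{a0},\ I_{ji}=1\text{ in }\mathcal M^{0b}\big).$$

Fix $a,b$ and suppose that $I_{ji}=1$ in $\mathcal M^{0b}$. We claim that one of the following holds:

1. $I_{ji}=1$ and $N_i>K$ in $\mathcal M^{0b}$;
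2. $I_{ji}=1$ and $N_i>K$ in $\mathcal M^{ab}$;
3. $j$ is $K$-marginal in $\mathcal M^{ab}$.

Suppose the first two fail. Deleting $i$ from $\mathcal M^{0b}$ or from $\mathcal M^{ab}$ gives the same market, which we call $\mathcal M^-$.

If $I_{ji}=1$ in $\mathcal M^{ab}$, then at most $K$ students other than $j$ differ between $\mathcal M^{ab}$ and $\mathcal M^-$, counting $i$ herself. Lemma 2 gives case 3.

Otherwise $j$ has the same assignment $h$ in $\mathcal M^{ab}$ and $\mathcal M^-$. By (P2), she prefers $h$ to her assignment in $\mathcal M^{0b}$. Lemma 2, applied to $\mathcal M^-$ and $\mathcal M^{0b}$, shows that her rank at $h$ in $\mathcal M^-$ exceeds $q_h-K$. By (P2), every claimant of $h$ in $\mathcal M^-$ remains one in $\mathcal M^{ab}$. Her rank there also exceeds $q_h-K$, and it is at most $q_h$. This is again case 3.

Summed over ordered pairs, the probabilities of cases 1 and 2 each equal $n\tau_K$.

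In case 3, we keep the requirement that $I_{ij}=1$ in $\mathcal M^{a0}$. Both events involve the lottery of $i$ only through $U_i^a$, so we may set $a=0$ without changing their joint probability. Let $M_j$ be the event that $j$ is $K$-marginal when her own lottery number is $U_j^b$. This event does not depend on the choice of $i$. The total contribution of case 3 is therefore at most
$$\sum_j\mathbf E[N_j\mathbf 1_{M_j}]\le K\sum_j\Pr(M_j)+n\tau_K\le2K^2m+n\tau_K.$$
Adding over the four values of $(a,b)$ bounds the second sum in (2) by $8K^2m+12n\tau_K$.

**Instability of thresholds.** Let $\theta^{(j)}$ be the profile in which $\theta_j$ is replaced by an independent copy. Let $N_j'$ be the value of $N_j$ there. Let $d_{ij}$ be the probability, over $U_i$ alone, that the assignment of $i$ differs between $\theta$ and $\theta^{(j)}$. Each threshold of $i$ moves by at most $d_{ij}$.

Inequality (8) holds with priorities as well. Together with Lemma 1(ii), it gives
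$$\rho_i\le C_0L\,\mathbf E\Big[\Big(\sum_{j\ne i}d_{ij}^2\Big)^{1/2}\Big].$$

Write $d_{ij}=d_{ij}^S+d_{ij}^L$, according to whether $\max(N_j,N_j')\le K$ or not. At most $N_j+N_j'$ students other than $j$ change assignment. Hence
$$\sum_{i\ne j}\mathbf E[d_{ij}^S]\le2n\bar N,\qquad\sum_{i\ne j}\mathbf E[d_{ij}^L]\le4n\tau_K.$$

Let $b_i$ be the probability, over $U_i$ alone, that $i$ is $2K$-marginal under $\theta$. Lemma 2 gives $d_{ij}^S\le b_i$ and $\sum_i\mathbf E[b_i]\le4Km$. Since $d_{ij}^L\le1$, the triangle inequality yields
$$\Big(\sum_jd_{ij}^2\Big)^{1/2}\le\Big(b_i\sum_jd_{ij}^S\Big)^{1/2}+\Big(\sum_jd_{ij}^L\Big)^{1/2}.$$
Take expectations, sum over $i$ and apply the Cauchy–Schwarz inequality. We obtain
$$\sum_i\rho_i\le C_0L\Big(\sqrt{8Kmn\bar N}+2n\sqrt{\tau_K}\Big),$$
which completes the bound on $\kappa_n$.

**Geometric tails.** By (P1), we may finish the algorithm without $j$ and then let $j$ enter. Reveal all lottery numbers at the start. Reveal a list entry and the associated priority class only when the algorithm asks for them.

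After $j$ enters, each application causes at most one rejection. The algorithm stops if there is no rejection or if the rejected student has no further entry. Students are independent, so Assumption 3 bounds the conditional probability of a further entry by $\lambda$.

Every displaced student is rejected at least once after $j$ enters. Thus $\Pr(N_j\ge k)\le\lambda^{k-1}$. Summing this tail gives the bounds on $\bar N$ and $\tau_K$. ∎

## C Proofs for Asymptotic Results

### C.1 Proof of approximate independence

Each $\xi_i^\circ$ is a mean-zero function of $\theta_i$, so these variables are independent.

Let $\xi_i^{-j}$ be the version of $\xi_i$ in the market without $j$. Regularity gives $|\varphi_i-\varphi_i^{-j}|\le2BI_{ij}+B\epsilon_{ij}$. Consequently,
$$|\xi_i-\xi_i^{-j}|\le4B(I_{ij}+\epsilon_{ij}).\tag{9}$$

The variable $\xi_i^{-j}$ does not depend on $U_j$, while $\mathbf E_j[\xi_j]=\mathbf E_j[\xi_j^{-i}]=0$. The same holds with $i$ and $j$ exchanged. Therefore, for $i\ne j$,
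$$\mathbf E[\xi_i\xi_j]=\mathbf E\big[(\xi_i-\xi_i^{-j})(\xi_j-\xi_j^{-i})\big]\le16B^2\,\mathbf E\big[(I_{ij}+\epsilon_{ij})(I_{ji}+\epsilon_{ji})\big].\tag{10}$$

We have $\mathbf E[(I_{ij}+\epsilon_{ij})^2]\le4\mathbf E[I_{ij}]$. By the Cauchy–Schwarz inequality, the sum of (10) over $i\ne j$ is at most $64B^2n\bar N$. Together with $\mathbf E[\xi_i^2]\le B^2$, this proves (i).

For (ii), note that $\xi_i^\circ$ is orthogonal to $\xi_j$ and $\xi_j^\circ$ when $j\ne i$. Thus
$$\mathbf E\Big[\Big(\sum_i(\xi_i-\xi_i^\circ)\Big)^2\Big]=\sum_i\mathbf E\big[(\xi_i-\xi_i^\circ)^2\big]+\sum_{i\ne j}\mathbf E[\xi_i\xi_j].$$
Let $\xi_i'$ be computed after $\theta_{-i}$ is redrawn. The argument for (9) gives
$$\mathbf E\big[(\xi_i-\xi_i^\circ)^2\big]=\tfrac12\mathbf E\big[(\xi_i-\xi_i')^2\big]\le32B^2\rho_i.$$
Combining this with (10) proves (ii).

Similarly, $\mathbf E\big|\varphi_i-\mathbf E[\varphi_i|\theta_i]\big|\le3B\rho_i$. The variables $\mathbf E[\varphi_i|\theta_i]$ are independent and bounded by $B$, which proves (iii). ∎

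### C.2 Proof of consistency

For $Q\in\{Y,D,W\}$, put $S_Q=\sum_i(V_iQ_i-\mathbf E_i[V_iQ_i])$. By (3) and the first equation in (4),
$$(\hat\beta-\beta_n)\sum_iV_iD_i=S_Y-\beta_nS_D-\hat\gamma'S_W.\tag{11}$$
The products $V_iQ_i$ are regular, so each $S_Q$ is $O_p(\sqrt n)$ by Theorem 3(i).

The coefficient matrix of the linear system (4), divided by $n$, is
$$\frac1n\sum_i\begin{pmatrix}V_iD_i&V_iW_i'\\W_iD_i&W_iW_i'\end{pmatrix}.\tag{12}$$
Its entries are bounded, its upper right block is $S_W'/n=o_p(1)$, and its diagonal blocks have inverses of order $O_p(1)$. Hence $\hat\gamma=O_p(1)$.

The denominator of $\beta_n$ is $\sum_iV_iD_i-S_D$, so $\beta_n=O_p(1)$ as well. The result follows from (11). ∎

### C.3 Proof of asymptotic normality

In case (i), Theorem 1 gives $\kappa_n\to0$. In case (ii), Theorem 2 gives the same conclusion on letting $n\to\infty$ and then $K\to\infty$. By Theorem 3(ii), each $S_Q$ is $O_p(\sqrt n)$.

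**Convergence of the coefficients.** The expectation of (12) is block triangular with a bounded inverse. Thus $(\bar\beta,\bar\gamma)$ is well defined and bounded, and $\bar\beta=\sum_i\mathbf E[V_iY_i]/\sum_i\mathbf E[V_iD_i]$.

Theorem 3(iii) applies to every sample moment in the linear system (4). It follows that $\hat\beta-\bar\beta$ and $\hat\gamma-\bar\gamma$ are $o_p(1)$. Moreover,
$$\beta_n=\frac{\sum_iV_iY_i-S_Y}{\sum_iV_iD_i-S_D}=\bar\beta+o_p(1).$$

**CLT for the moment.** Take $\varphi_i=V_ie_i$ in Theorem 3, so that $\sum_i\xi_i=S_Y-\bar\beta S_D-\bar\gamma'S_W$. By (11) and Theorem 3(ii),
$$\Upsilon_n\sqrt n(\hat\beta-\beta_n)=\frac1{\sqrt n}\sum_i\xi_i+o_p(1)=\frac1{\sqrt n}\sum_i\xi_i^\circ+o_p(1).$$
The $\xi_i^\circ$ are independent, centered and uniformly bounded. Their average variance is
$$\Psi_n-\frac1n\sum_i\mathbf E\big[(\xi_i-\xi_i^\circ)^2\big]=\Psi_n+o(1).$$
Lyapunov's theorem gives the normal limit.

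**Variance estimator.** Since $S_W/n=o_p(1)$ and the regressors are bounded, both $\max_i|\tilde V_i-V_i|$ and $\max_i|\hat e_i-e_i|$ are $o_p(1)$. Apply Theorem 3(iii) to $V_i^2e_i^2$ and $V_iD_i$. The claim follows because $n^{-1}\sum_i\mathbf E[V_i^2e_i^2]=\Psi_n+\Delta_n$. ∎

## D Auxiliary Lemmas

**Lemma 1 (resampling inequalities).** *Let $\theta$ have independent coordinates and let $\theta'$ be an independent copy. Let $\theta^{(j)}$ be $\theta$ with $\theta_j$ replaced by $\theta_j'$. For bounded measurable $f$:*

*(i) $\mathbf E|f(\theta)-f(\theta')|\le\big(2\sum_j\mathbf E[(f-f_j)^2]\big)^{1/2}$ for any bounded functions $f_j$ of $\theta_{-j}$;*

*(ii) $\mathbf E|f(\theta)-f(\theta')|\le C_0\,\mathbf E\big[\big(\sum_j(f(\theta)-f(\theta^{(j)}))^2\big)^{1/2}\big]$ for an absolute constant $C_0$.*

*(Proof)* Part (i) follows from $\mathbf E[(f(\theta)-f(\theta'))^2]=2\operatorname{Var}(f)$ and the Efron–Stein inequality $\operatorname{Var}(f)\le\sum_j\mathbf E[(f-f_j)^2]$ (Boucheron et al., 2013, Theorem 3.1).

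For (ii), we use the $L^1$ Poincaré inequality on the discrete cube (Talagrand, 1993; Ben Efraim and Lust-Piquard, 2008). It states that, for a uniform sign vector $x$ of any dimension and any real function $F$,
$$\mathbf E\big|F(x)-\mathbf E[F]\big|\le C_1\,\mathbf E\Big[\Big(\sum_j(F(x)-F(x^j))^2\Big)^{1/2}\Big],$$
where $x^j$ is $x$ with its $j$th sign reversed and $C_1$ is absolute.

Given $(\theta,\theta')$, let $F(x)$ be $f$ evaluated at the vector whose $j$th coordinate is $\theta_j$ if $x_j=1$ and $\theta_j'$ otherwise. Then $\mathbf E_x|F(x)-F(-x)|\le2\,\mathbf E_x|F(x)-\mathbf E_x[F]|$. Apply the cube inequality and average over $(\theta,\theta')$. Exchanging $\theta_j$ with $\theta_j'$ preserves their joint law, so we obtain (ii) with $C_0=2C_1$. ∎

A student is a *claimant* of $h$ if $h$ is on her list and she likes it at least as much as her assignment. Her *rank* at $h$ is one plus the number of claimants whom $h$ ranks above her. She is *$K$-marginal* if she is a claimant of some $h$ with rank in $\{q_h-K+1,\dots,q_h+K\}$.

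**Lemma 2 (marginal students).** *Any market has at most $2Km$ students who are $K$-marginal. Suppose that $j$ has the same $\theta_j$ but different assignments in two markets. Suppose also that at most $K$ other students differ between the markets in presence, type or assignment. Then $j$ is $K$-marginal in both markets, at the better of her two assignments.*

*(Proof)* The first statement holds because the claimants of a school have distinct ranks.

By stability, a claimant of $h$ is assigned to $h$ exactly when her rank is at most $q_h$. Let $h$ be the better of $j$'s two assignments. She is a claimant of $h$ in both markets, with ranks $r\le q_h<r'$. Each student who differs between the markets changes this rank by at most one, so $r'-r\le K$. Both ranks therefore lie in the stated range. ∎
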